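\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsthm,mathtools}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\TT}{\mathbb T}
\newcommand{\Lie}{\mathbb L}
\newcommand{\T}{\mathrm T}
\newcommand{\I}{\mathrm I}
\newcommand{\M}{\mathcal M}
\newcommand{\Fin}{\mathcal O}
\newcommand{\Ralg}{\R^{\mathrm{alg}}}
\newcommand{\pidef}{\pi_1^{\mathrm{def}}}
\newcommand{\SO}{\operatorname{SO}}
\newcommand{\SU}{\operatorname{SU}}
\newcommand{\ee}{\mathbf e}
\newcommand{\new}[1]{\textsc{#1}}

\begin{document}

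\title[Smooth splitting of definable groups]{Smooth splitting of definable groups\\ in o-minimal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
By a theorem of Mamino, a definably compact definably connected group in an o-minimal expansion of a real closed field is definably homeomorphic to the product of its derived subgroup and an Abelian group. Baro and Berarducci showed that the second factor is definably homeomorphic to a torus, provided that its dimension is not four. We remove this proviso, and we replace homeomorphisms with definable $C^r$ diffeomorphisms, for every finite~$r$. It follows that the Lie group $G/G^{00}$ determines such a group $G$ as a definable $C^r$ manifold, and that every definably connected group is definably $C^r$ diffeomorphic to the product of a compact semialgebraic group and an affine space. Examples show that neither the finiteness of $r$ nor the field can be dispensed with.
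\end{abstract}
\maketitle

\section{Introduction}

\noindent A group definable in an o-minimal expansion of a real closed field $R$ is, for each finite~$r$, a definable $C^r$ manifold in a canonical way \cite{Pi88,OPP96}. When the group $G$ is definably compact, there is also a compact Lie group $\Lie(G)=G/G^{00}$ of the same dimension attached to it \cite{BOPP05,HPP08}. For definably connected $G$, this Lie group determines the definable homotopy type \cite{Ba11,BeMa11}. We show that it determines the manifold itself. Our main result (Theorem~\ref{th-split}) is that, for $G$ definably compact and definably connected, and for every finite $r$, there is a definable $C^r$ diffeomorphism
\[
[G,G]\times\T^d\longrightarrow G,
\]
where $d$ is the dimension of the center and $\T^d$ is the standard torus over~$R$. We deduce that $G$ is definably $C^r$ diffeomorphic to a semialgebraic model of $\Lie(G)$. The diffeomorphism can be chosen to respect multiplication by the derived subgroup and by any prescribed finite central subgroup (Theorem~\ref{th-model}). Without definable compactness, one only has to add a factor $R^m$ (Theorem~\ref{th-general}).

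For compact Lie groups the splitting goes back to Borel \cite[Proposition~3.1]{Bo61}. In the o-minimal setting, Mamino \cite[Theorem~4.7]{Ma11} proved that $G$ is definably homeomorphic to $[G,G]\times A$, where $A=G/[G,G]$. The Abelian group $A$ may have no definable subgroup of dimension one \cite[Section~5]{PeSte99}, and at the time it was only known to be definably homotopy equivalent to a torus \cite{BeMaOt10}. The best later result that we know of is due to Baro and Berarducci \cite{BaBe12}: $A$ is definably homeomorphic to a torus if $\dim A\neq4$, or if $A$ is semialgebraic. They leave open the case of dimension four, and they ask whether $\Lie(G)$ determines $G$ up to definable homeomorphism. In outline, their argument runs as follows.
\begin{quotation}
Triangulate $A$. By Shiota's o-minimal Hauptvermutung the complex is a PL manifold, and its real realization is a homotopy torus. Outside dimension four, surgery theory and the Poincar\'e conjecture provide a finite cover of it which is the standard PL torus. Multiplication by an integer then makes $A$, in turn, a cover of the standard torus.
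\end{quotation}
This route has no counterpart in dimension four, and in the other dimensions it says nothing about the differentiable structure. Over the reals one would simply approximate the exponential map. Over a general $R$, however, there is neither an exponential map nor a Weierstrass approximation theorem.

We use no classification of manifolds. Instead, we write down a local diffeomorphism $\T^n\to A$ of the form
\[
u\mapsto\sum_e\eta_e\bigl(\langle\xi_e,u\rangle\bigr),
\]
where the $\eta_e$ are $n^2$ curves in $A$ and the $\xi_e$ are integer vectors. The Jacobian is positive when the minors of the vectors $\xi_e$ have the same signs as the minors of the velocities of the curves. The map is periodic when a certain point of $A^n$ vanishes. The compact domination theorem \cite{HP11}, applied to $A^n$ rather than to $A$, allows us to meet both conditions at once. We then conclude by the last step of the outline above.

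Some ingredients have a history. The way we read definable paths in $A/A^{00}$ comes from \cite{BeMa11}, and so does the use of equivariant maps to handle almost direct products. Lemma~\ref{th-boxes}(b) is in the spirit of the regularity lemma of \cite{ChSt18}. Matching the signs of minors in the Cauchy--Binet formula is a known device for proving injectivity; see for instance \cite{CGS10}. The reduction to the definably compact case rests on \cite{Co14} and \cite{PeSta05}.

Examples~\ref{ex-smooth} and~\ref{ex-field} mark the limits of the results. One cannot take $r=\infty$, nor respect all the torsion at once. In an arbitrary o-minimal structure even the topological splitting fails.

\subsection*{Conventions and notations}

We work in an o-minimal expansion $\M$ of a real closed field $R$, and \new{definable} allows parameters. We fix an integer $r\ge1$. Unless otherwise specified, a \new{diffeomorphism} is a definable $C^r$ diffeomorphism, and similarly for local diffeomorphisms. Definable groups carry their $C^r$ group manifold structure. Thus definable subgroups are submanifolds, definable homomorphisms are $C^r$, and surjective ones with finite kernel are local diffeomorphisms \cite{OPP96,PPS00}. For basic o-minimality we refer to \cite{vdD98}. We use the inverse function theorem freely, as well as Sard's theorem: the critical values of a definable $C^1$ map form a set of smaller dimension than the target \cite{BeOt01}.

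A \new{path} is a continuous definable function on a closed bounded interval of $R$, and $\I=[0,1]\subset R$. Let $\Fin$ be the convex hull of $\Z$ in $R$. The \new{standard torus} is $\T^n=\Fin^n/\Z^n$, that is, the definable group $[0,1)^n$ with addition modulo~$1$. A definable $C^r$ map on $\T^n$ is the same as a $\Z^n$-periodic $C^r$ map on $\Fin^n$ which is definable on each cube $[-k,k]^n$, $k\in\mathbb N$. The real torus is $\TT^n=\R^n/\Z^n$, with its flat metric. We identify the torsion subgroups of $\T^n$ and $\TT^n$ with $\Q^n/\Z^n$. We write $A[k]$ for the $k$-torsion of an Abelian group $A$, and $\ee_1,\dots,\ee_n$ for the standard basis.

The group $\Lie(G)$ is computed in a sufficiently saturated elementary extension of $\M$. Our theorems assert the existence of definable maps with first-order properties, and such assertions descend to elementary substructures. We therefore assume in the proofs that $\M$ is itself sufficiently saturated.

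\section{Paths in Abelian groups}\label{sect-paths}

\noindent In this section and in the next, $A$ is a definably compact definably connected Abelian group of dimension $n\ge1$, written additively. Our aim here is Lemma~\ref{th-boxes}. It says that $n$ paths which run in independent directions, as seen in $A/A^{00}$, can be shortened so as to avoid a given set of small dimension while remaining independent. We rely on two facts.

\begin{fact}[\cite{BOPP05,HPP08}]\label{th-pillay}
The smallest type-definable subgroup of bounded index $A^{00}$ is open and divisible. The quotient $A/A^{00}$, in which a set is closed when its preimage is type-definable, is isomorphic to $\TT^n$ as a topological group.
\end{fact}

Fix such an isomorphism, and let $\pi\colon A\to\TT^n$ be the projection. By saturation, $\pi$ maps definable sets to closed sets. Also by saturation, for each real $\epsilon>0$, finitely many definable sets with images of diameter less than $\epsilon$ cover $A$. Since $A^{00}$ is divisible, $\pi$ maps $A[k]$ onto $\TT^n[k]$. For a power of $A$ we take the projection which is $\pi$ in each coordinate.

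\begin{fact}[Compact domination, \cite{HP11}; see also \cite{HPP11}]\label{th-domination}
For each definable $X\subset A$, the set $\pi(X)\cap\pi(A\setminus X)$ has Haar measure zero.
\end{fact}

\begin{observation}\label{th-null}
Let $X\subset A$ be definable. If $\dim X<n$, then $X$ contains no fibre of $\pi$, because the fibres are open. Hence $\pi(X)$ is null. If instead $\pi(X)$ has positive measure, then $X$ contains a torsion point. Indeed, the open set $\TT^n\setminus\pi(A\setminus X)$ is then non-empty, so it contains a torsion point, and this lifts to a torsion point of $X$.
\end{observation}

\begin{definition}
A \new{trace} of a path $\gamma\colon[a,b]\to A$ is a function $\hat\gamma\colon[a,b]\to\R^n$ which lifts $\pi\circ\gamma$ and has the following property. For each real $\epsilon>0$, the interval $[a,b]$ can be subdivided into finitely many closed intervals on each of which $\hat\gamma$ oscillates by less than~$\epsilon$. The \new{displacement} of $\gamma$ is $\Delta(\gamma)=\hat\gamma(b)-\hat\gamma(a)$.
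\end{definition}

\begin{lemma}\label{th-trace}
Every path in $A$ has a trace, unique up to an additive constant in $\Z^n$. Moreover, there are $n$ paths $\I\to A$ with linearly independent displacements.
\end{lemma}
\begin{proof}
The function $\pi\circ\gamma$ is locally constant. Hence, by o-minimality and the remarks after Fact~\ref{th-pillay}, for each $\epsilon$ we can subdivide $[a,b]$ into finitely many closed intervals on which $\pi\circ\gamma$ oscillates by less than~$\epsilon$. Do this for $\epsilon=1/4$. On each interval $\pi\circ\gamma$ stays in a ball which lifts isometrically to $\R^n$, and we choose the lifts one after the other so that they agree at the endpoints. The result is a trace, as one sees by refining the subdivision. The difference of two traces takes values in $\Z^n$ and oscillates by less than $1$ on the intervals of some subdivision, so it is constant.

Every point of $A$ is joined to $0$ by a path. Therefore the set of displacements maps onto $\TT^n$, and it cannot lie in a hyperplane.
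\end{proof}

It is clear from the definition that traces are compatible with restrictions, translations, integer multiples, and the formation of tuples of paths.

\begin{definition}
Given paths $\gamma_j\colon I_j\to A$, for $j=1,\dots,n$, a \new{box} is a product $J_1\times\dots\times J_n$ of closed intervals $J_j\subset I_j$. The box is \new{spanning} if the displacements of the restrictions $\gamma_j|_{J_j}$ form a basis of $\R^n$.
\end{definition}

\begin{lemma}\label{th-boxes}
Suppose that $Q=I_1\times\dots\times I_n$ is spanning for $\gamma_1,\dots,\gamma_n$, and define $\Sigma\colon Q\to A$ by $\Sigma(t)=\sum_j\gamma_j(t_j)$.
\begin{itemize}
\item[(a)] The set $\Sigma(Q)$ has dimension $n$, and $\Sigma$ maps some interior point of $Q$ to a torsion point.
\item[(b)] Every definable $Y\subset Q$ with $\dim Y<n$ is disjoint from some spanning box.
\end{itemize}
\end{lemma}
\begin{proof}
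Let $\hat\Sigma(t)=\sum_j\hat\gamma_j(t_j)$, which is a bounded lift of $\pi\circ\Sigma$. Let $L\subset\R^n$ be the lattice with basis $v_j=\Delta(\gamma_j)$.

\smallskip\noindent\textbf{Claim.} For each $c\in\R^n$ and each real $\epsilon>0$ there are a spanning box $Q'$ and a point $c'\in c+L$ such that $|\hat\Sigma(t)-c'|<n\epsilon$ for all $t\in Q'$.

\smallskip
Subdivide each $I_j$ into closed intervals on which $\hat\gamma_j$ oscillates by less than~$\epsilon$. This divides $Q$ into a finite grid of boxes. Let $\beta_j$ be the polygonal line in $\R^n$, parametrized by the \emph{real} unit interval, which passes in order through the values of $\hat\gamma_j$ at the subdivision points. Put $P(u)=\sum_j\beta_j(u_j)$. Since $\beta_j(1)-\beta_j(0)=v_j$, the map $P$ induces a continuous map $\TT^n\to\R^n/L$. This map is linearly homotopic to the homeomorphism induced by $u\mapsto P(0)+\sum_ju_jv_j$, hence it is onto.

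The image of $P$ is a union of parallelepipeds, one for each box of the grid. The edges of each parallelepiped are the displacements along the sides of the corresponding box. So the parallelepipeds of the boxes which are not spanning are null. The others project onto a closed subset of $\R^n/L$ of full measure, that is, onto all of $\R^n/L$. Thus some $c'\in c+L$ lies in the parallelepiped of a spanning box $Q'=\prod_jJ_j$. We can write $c'=\sum_jc_j$, where $c_j$ is a convex combination of the values of $\hat\gamma_j$ at the endpoints of $J_j$. Then $|\hat\gamma_j(t_j)-c_j|<\epsilon$ for $t_j\in J_j$, and the claim follows.

\smallskip
(a) Let $C$ be the closure of $\hat\Sigma(Q)$. It is compact, so $C+L$ is closed, and by the claim $C+L=\R^n$. Hence $C$ has positive measure. So does the closed set $\pi\Sigma(Q)$, which contains the image of $C$ in $\TT^n$. By Observation~\ref{th-null}, $\dim\Sigma(Q)=n$. By the same observation the boundary of $Q$ has null image under $\pi\Sigma$. Therefore the interior has image of positive measure, and it contains a point that $\Sigma$ maps to a torsion point.

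(b) The set $\pi\Sigma(Y)$ is closed and null, so the closure $C_Y$ of $\hat\Sigma(Y)$ is compact and null. Then $C_Y+L$ is closed and null. Apply the claim to a point $c$ outside $C_Y+L$, with $n\epsilon$ smaller than the distance from $c$ to this set. The box $Q'$ so obtained is disjoint from $Y$.
\end{proof}

\section{Maps from the torus}\label{sect-torus}

\noindent We now construct a local diffeomorphism $\T^n\to A$, and then turn it into a diffeomorphism. Fix a basis of the tangent space of $A$ at $0$, and use translations to identify every tangent space with $R^n$. A $C^1$ path $\gamma$ then has a velocity $\dot\gamma(t)\in R^n$, and the velocity of a sum of paths is the sum of their velocities.

For $\xi\in\Z^n$ and $a\in A$, we write $\xi\otimes a=(\xi^1a,\dots,\xi^na)\in A^n$. We define $\xi\otimes v\in\R^{n^2}$ in the same way for $\xi,v\in\R^n$. Thus $\Delta(\xi\otimes\gamma)=\xi\otimes\Delta(\gamma)$ for $\xi\in\Z^n$. Let $E=\{1,\dots,n\}^2$, with any fixed linear order. The letter $J$ will range over the $n$-element subsets of $E$, and $\det_J(w_e)$ is the determinant with columns $w_e$, $e\in J$.

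\begin{lemma}\label{th-arcs}
There are vectors $\xi_e\in\Z^n$ and $C^r$ paths $\gamma_e\colon\I\to A$, for $e\in E$, such that $\gamma_e(0)=0$ and the following hold.
\begin{itemize}
\item[(i)] The endpoints $a_e=\gamma_e(1)$ satisfy $\sum_e\xi_e\otimes a_e=0$.
\item[(ii)] For each $J$, the function $t\mapsto\det_J(\xi_e)\cdot\det_J(\dot\gamma_e(t_e))$ on $\I^J$ is either identically zero or everywhere positive. It is positive for at least one $J$.
\end{itemize}
\end{lemma}
\begin{proof}
By Lemma~\ref{th-trace}, choose paths $\alpha_1,\dots,\alpha_n\colon\I\to A$ with independent displacements. For $e=(i,j)$ put $\alpha_e=\alpha_i$. The cube $\I^E$ is spanning for the $n^2$ paths $\ee_j\otimes\alpha_{(i,j)}$ in the group $A^n$.

\smallskip\noindent\textbf{Fixing the signs.}
Decompose $\I^E$ into cells so that, on each open cell, all the maps $t\mapsto\alpha_e(t_e)$ are $C^r$ and each minor $\det_J(\dot\alpha_e(t_e))$ has constant sign. Apply Lemma~\ref{th-boxes}(b), in $A^n$, to the union of the cells which are not open. We get a spanning box $Q=\prod_eI_e$ which, being definably connected, lies in a single open cell. Let $\sigma_J\in\{-1,0,1\}$ be the sign of $\det_J(\dot\alpha_e(t_e))$ on $Q$, and let $v_e=\Delta(\alpha_e|_{I_e})$. That $Q$ is spanning means that
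\begin{equation}\label{eq-basis}
\text{the vectors $\ee_j\otimes v_{(i,j)}$ form a basis of $\R^{n^2}$.}
\end{equation}

Let $J_0=\{(1,1),\dots,(n,1)\}$. By~\eqref{eq-basis}, the vectors $v_e$ with $e\in J_0$ are independent. By Lemma~\ref{th-boxes}(a), applied in $A$, the map $t\mapsto\sum_{e\in J_0}\alpha_e(t_e)$ on $\prod_{e\in J_0}I_e$ has an image of dimension $n$. By Sard's theorem its Jacobian is not identically zero. Hence $\sigma_{J_0}\ne0$.

\smallskip\noindent\textbf{Choosing the vectors.}
Consider the following system in the unknown vectors $\xi_e$:
\begin{equation}\label{eq-signs}
\sigma_J\cdot{\det}_J(\xi_e)>0\qquad\text{for all $J$ such that $\sigma_J\ne0$.}
\end{equation}
It has integer coefficients, and it has a solution over $R$, namely the velocities $\dot\alpha_e(t_e)$ at any point of $Q$. By Tarski's theorem its real solutions form a non-empty open set. The determinant of the $n^2$ vectors $\xi_e\otimes v_e$ is a real polynomial in the $\xi_e$. It is not the zero polynomial, by~\eqref{eq-basis}. So there is a rational solution of~\eqref{eq-signs} at which it does not vanish. Clearing denominators, we get a solution with $\xi_e\in\Z^n$ such that the vectors $\xi_e\otimes v_e$ form a basis of $\R^{n^2}$.

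\smallskip\noindent\textbf{Closing up.}
Let $b_e$ be the left endpoint of $I_e$. By the choice just made, $Q$ is spanning for the paths $t\mapsto\xi_e\otimes(\alpha_e(t)-\alpha_e(b_e))$ in $A^n$. By Lemma~\ref{th-boxes}(a) there is an interior point $(c_e)_e$ of $Q$ such that
\[
\sum_e\xi_e\otimes\bigl(\alpha_e(c_e)-\alpha_e(b_e)\bigr)
\]
is a torsion point. Multiply all the $\xi_e$ by its order. This preserves~\eqref{eq-signs} and makes the sum vanish. The paths
\[
\gamma_e(t)=\alpha_e\bigl(b_e+t(c_e-b_e)\bigr)-\alpha_e(b_e)
\]
then satisfy (i). Since $c_e>b_e$, the minor $\det_J(\dot\gamma_e(t_e))$ has constant sign $\sigma_J$. So (ii) follows from~\eqref{eq-signs} and $\sigma_{J_0}\neq0$.
\end{proof}

\begin{lemma}\label{th-local}
There is a local diffeomorphism $\Phi\colon\T^n\to A$.
\end{lemma}
\begin{proof}
Take $\xi_e$, $\gamma_e$ and $a_e$ from Lemma~\ref{th-arcs}. Let $\theta\colon R\to\I$ be $0$ on $(-\infty,0]$, be $1$ on $[2,\infty)$, and be given by
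\[
\theta(t)=\frac{t^{r+1}}{t^{r+1}+(2-t)^{r+1}}
\]
in between. It is $C^r$, and $\theta'>0$ on $(0,2)$. Define $\eta_e\colon\Fin\to A$ by the following sums over integers $j$:
\[
\eta_e(t)=\sum_{j\ge0}\gamma_e(\theta(t-j))+\sum_{j<0}\bigl(\gamma_e(\theta(t-j))-a_e\bigr).
\]
On each interval $[-k,k]$, with $k\in\mathbb N$, all but finitely many terms vanish identically. So $\eta_e$ is definable and $C^r$ there. Shifting the index gives $\eta_e(t+1)=\eta_e(t)+a_e$. Moreover
\begin{equation}\label{eq-velocity}
\dot\eta_e(t)=\sum_j\theta'(t-j)\,\dot\gamma_e(\theta(t-j)),
\end{equation}
where the coefficients $\theta'(t-j)$ are non-negative and at least one is positive.

For $u\in\Fin^n$ put
\[
\Phi(u)=\sum_{e\in E}\eta_e\bigl(\langle\xi_e,u\rangle\bigr).
\]
If $z\in\Z^n$, then $\Phi(u+z)-\Phi(u)=\sum_e\langle\xi_e,z\rangle a_e$, which is $0$ by (i). So $\Phi$ is a definable $C^r$ map on $\T^n$. Its differential at $u$ is the matrix $\sum_e\dot\eta_e(\langle\xi_e,u\rangle)\,\xi_e^{\top}$. By the Cauchy--Binet formula, the determinant of this matrix is
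\[
\sum_J{\det}_J(\xi_e)\cdot{\det}_J\bigl(\dot\eta_e(\langle\xi_e,u\rangle)\bigr).
\]
By~\eqref{eq-velocity} and multilinearity, the term of index $J$ is a non-empty linear combination, with positive coefficients, of values of the function in (ii). Hence all the terms are non-negative and at least one is positive. The inverse function theorem concludes the proof.
\end{proof}

The next lemma collects the covering theory that we need. A \new{definable covering} is required to be trivial over the members of a \emph{finite} definable open cover of the base. Such coverings have the usual lifting properties for paths and for definable homotopies \cite[Section~2]{EdOt04}.

\begin{lemma}\label{th-covering}
Let $q\colon Y\to X$ be a local diffeomorphism between definably compact definably connected manifolds, preserving base points. Then $q$ is a definable covering, $q_*$ is injective on $\pidef(Y)$, and the number of sheets is the index of $q_*\pidef(Y)$ in $\pidef(X)$. Moreover, let $f\colon V\to X$ be a pointed definable $C^r$ map from a definably connected manifold, with $f_*\pidef(V)\subset q_*\pidef(Y)$. Then $f$ lifts to a pointed definable $C^r$ map $V\to Y$.
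\end{lemma}
\begin{proof}
The fibres of $q$ are discrete, hence finite, and $q$ maps closed definable sets to closed sets. So each point has an evenly covered definable neighbourhood, and all fibres have the same cardinality $m$. By definable choice, triangulate $X$ so that there are $m$ disjoint continuous definable sections over each open simplex. An open simplex meets small balls in convex sets, so these sections extend to disjoint sections over the closed simplex. Two sections over a definably connected set coincide if they agree at one point. Therefore, given a vertex $v$ and a point $y$ above it, the sections through $y$ over the closed simplices containing $v$ glue together. Thus $q$ is trivial over the open stars of the vertices.

The assertions about $q_*$ follow from the lifting of paths and homotopies. For the last assertion, take the definably connected component of the base point in $V\times_XY$. It is a definable covering of $V$ in which every based loop lifts to a loop, so it has one sheet. Hence it is the graph of a continuous lift, which is $C^r$ because $q$ is a local diffeomorphism.
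\end{proof}

Multiplication by a positive integer $k$ is a local diffeomorphism $[k]\colon A\to A$. It induces multiplication by $k$ on the Abelian group $\pidef(A)$. Likewise, an integer matrix with non-zero determinant gives a local diffeomorphism of $\T^n$, and acts as the same matrix on $\pidef(\T^n)=\Z^n$.

\begin{theorem}\label{th-abelian}
Let $A$ be a definably compact definably connected Abelian group of dimension $n$. For each $k\ge1$ there is a definable $C^r$ diffeomorphism $h\colon A\to\T^n$ such that $h(0)=0$ and
\[
h(x+a)=h(x)+\pi(a)\qquad\text{for all $x\in A$ and $a\in A[k]$.}
\]
\end{theorem}
\begin{proof}
Take $\Phi$ from Lemma~\ref{th-local}, translated so that $\Phi(0)=0$, and let $m$ be its number of sheets. Then $m\,\pidef(A)\subset\Phi_*\pidef(\T^n)$, so $[m]$ lifts to $g\colon A\to\T^n$ with $\Phi\circ g=[m]$. This $g$ is a local diffeomorphism. Hence $g_*\pidef(A)$ has finite index in $\Z^n$, and it equals $N\Z^n$ for some non-singular integer matrix $N$. Lift $g$ through $N\colon\T^n\to\T^n$. The lift is a local diffeomorphism which is onto on fundamental groups, so it is a diffeomorphism. Call its inverse $f\colon\T^n\to A$, and note that $f(0)=0$.

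For each $k$, lift $f\circ[k]$ through $[k]\colon A\to A$. We obtain $f_k\colon\T^n\to A$ with
\[
f_k(0)=0,\qquad kf_k(u)=f(ku).
\]
It is a local diffeomorphism, and $(f_k)_*=f_*$ because $[k]_*$ is injective. So it is a diffeomorphism. For $a\in\T^n[k]$, the continuous definable function $u\mapsto f_k(u+a)-f_k(u)$ takes values in the finite set $A[k]$, and is therefore constant. Thus
\[
f_k(u+a)=f_k(u)+f_k(a).
\]
Since $kf_k(u)=0$ if and only if $ku=0$, the map $f_k$ restricts to an isomorphism $\T^n[k]\to A[k]$.

It remains to identify this isomorphism. Let $w_i\in\Z^n$ be the displacement of the loop $t\mapsto f(t\ee_i)$, $t\in\I$, and let $W$ be the matrix with columns $w_i$. This loop is $k$ times the path $t\mapsto f_k(t\ee_i/k)$, which consequently has displacement $w_i/k$. Hence $\pi(f_k(a))=Wa$ for all $a\in\T^n[k]$. As $\pi$ maps $A[k]$ onto $\TT^n[k]$, the matrix $W$ is invertible modulo $k$. But $W$ does not depend on $k$, so $\det W=\pm1$. The map $h=W\circ f_k^{-1}$ has the required properties.
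\end{proof}

In particular $\SO_2(R)^n$ is diffeomorphic to $\T^n$, so either of them may serve as the standard torus in our diffeomorphism statements.

\section{Definably compact groups}\label{sect-compact}

\noindent Throughout this section $G$ is definably compact and definably connected. We let $S=[G,G]$, we let $Z$ be the identity component of the center, and we put $\Gamma=S\cap Z$ and $d=\dim Z$. We prove the splitting first, and then compare $G$ with $\Lie(G)$. The structure of $G$ is described by the following facts.

\begin{fact}[{\cite[Corollary~6.4]{HPP11}}]\label{th-almost}
The group $S$ is definable, definably connected and semisimple, $\Gamma$ is finite, and $G=S\cdot Z$.
\end{fact}

\begin{fact}[\cite{EJP11}, {\cite[Theorem~4.4]{HPP11}}]\label{th-semisimple}
A definably connected semisimple definable group is definably isomorphic to a semialgebraic group defined over the field $\Ralg$ of real algebraic numbers.
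\end{fact}

\begin{theorem}\label{th-split}
Let $G$ be a definably compact definably connected group whose center has dimension $d$. For every finite $r$ there is a definable $C^r$ map $\sigma\colon\T^d\to G$ such that
\[
[G,G]\times\T^d\to G,\qquad(s,t)\mapsto s\cdot\sigma(t)
\]
is a definable $C^r$ diffeomorphism.
\end{theorem}
\begin{proof}
We may assume $d\geq 1$. Apply Theorem~\ref{th-abelian} to $Z$ with $k=|\Gamma|$, obtaining $h\colon Z\to\T^d$. For $u\in\Fin^d$ put $\zeta(u)=h^{-1}(u+\Z^d)$. The preimage of $h(\Gamma)$ in $\Fin^d$ is a lattice $L\subset\Q^d$; let $b_1,\dots,b_d$ be a basis of it. For $b\in L$ we have $\zeta(b)\in\Gamma$ and $\zeta(u+b)=\zeta(u)\zeta(b)$. Since $h$ carries cosets of $\Gamma$ onto cosets of $h(\Gamma)$, the map
\[
\bar\sigma\colon\T^d\to Z/\Gamma=G/S,\qquad t\mapsto\zeta\Bigl(\sum_it_ib_i\Bigr)\Gamma
\]
is a bijective local diffeomorphism, hence a diffeomorphism.

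Choose $C^r$ paths $c_i\colon\I\to S$ from the identity to $\zeta(b_i)^{-1}$, constant near the endpoints. These exist because $S$ is definably connected. Indeed, a path is $C^r$ outside a finite set. We can reparametrize it so that, in a chart around each exceptional point $t_0$, it differs from its value at $t_0$ by $O(|t-t_0|^{r+1})$. It is then $C^r$, by o-minimality and l'H\^opital's rule. Extend $c_i$ to $\Fin$ by $c_i(t+1)=c_i(t)\zeta(b_i)^{-1}$, and put
\[
\sigma(t)=c_1(t_1)\cdots c_d(t_d)\,\zeta\Bigl(\sum_it_ib_i\Bigr).
\]
The elements $\zeta(b_i)$ are central, so $\sigma$ is $\Z^d$-periodic. It therefore defines a $C^r$ map $\T^d\to G$ lifting $\bar\sigma$. The map in the statement has the $C^r$ inverse $g\mapsto(g\,\sigma(t)^{-1},t)$, where $t=\bar\sigma^{-1}(gS)$.
\end{proof}

By Fact~\ref{th-semisimple} we may assume that $S$ is semialgebraic over $\Ralg$. We may also realize it as a closed and bounded set with the subspace topology. The standard part map then identifies $\Lie(S)$ with $S(\R)$, as in \cite{Pi04,BeMa11}. Indeed, its kernel contains $S^{00}$, and the index is finite because $\dim\Lie(S)=\dim S$ \cite{HPP08}. The kernel is divisible, because the power maps are local homeomorphisms at the identity defined over $\Ralg$. So the index is one.

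The points of $\Gamma$ lie in the finite center of $S$, hence they are algebraic. With $\pi\colon Z\to\TT^d$ as in Section~\ref{sect-paths}, we can thus form the group
\[
K_G=(S\times\T^d)\big/\bigl\{(c^{-1},\pi(c)):c\in\Gamma\bigr\},
\]
which is semialgebraic over $\Ralg$.

\begin{theorem}\label{th-model}
The Lie group $K_G(\R)$ is isomorphic to $\Lie(G)$. For all positive integers $r$ and $k$ there is a definable $C^r$ diffeomorphism $H\colon G\to K_G(R)$ such that
\[
H(xy)=H(x)H(y)\qquad\text{whenever $x$ or $y$ belongs to $[G,G]\cdot Z[k]$.}
\]
\end{theorem}
\begin{proof}
The multiplication $S\times Z\to G$ is a surjective homomorphism with kernel $\{(c^{-1},c):c\in\Gamma\}$. Images and preimages under it of type-definable subgroups of bounded index are again such subgroups. So it maps $S^{00}\times Z^{00}$ onto $G^{00}$. Hence $\Lie(G)$ is the quotient of $\Lie(S)\times\Lie(Z)=S(\R)\times\TT^d$ by the image of the kernel. This quotient is $K_G(\R)$.

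We may assume that $|\Gamma|$ divides $k$. Take $h\colon Z\to\T^d$ from Theorem~\ref{th-abelian}. The diffeomorphism $(s,z)\mapsto(s,h(z))$ carries the coset $\{(sc^{-1},cz):c\in\Gamma\}$ onto the coset $\{(sc^{-1},\pi(c)+h(z)):c\in\Gamma\}$. It therefore induces a diffeomorphism $H\colon G\to K_G(R)$, sending $sz$ to the class of $(s,h(z))$. The displayed identity follows from $h(az)=h(a)+h(z)$, which holds for $a\in Z[k]$.
\end{proof}

Since every finite central subgroup of $G$ is contained in some $S\cdot Z[k]$, the theorem covers all of them. The first part of the next corollary answers the question of Baro and Berarducci.

\begin{corollary}\label{th-classification}
Let $G$ and $G'$ be definably compact definably connected groups.
\begin{itemize}
\item[(i)] If $\Lie(G)$ and $\Lie(G')$ are diffeomorphic as real manifolds, in particular if they are isomorphic, then $G$ and $G'$ are definably $C^r$ diffeomorphic for every finite $r$.
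\item[(ii)] The groups $G$ and $G'$ are definably homeomorphic if and only if $K_G(\R)$ and $K_{G'}(\R)$ are semialgebraically homeomorphic.
\end{itemize}
\end{corollary}
\begin{proof}
(i) Embed $K_G(\R)$ and $K_{G'}(\R)$ as compact semialgebraic $C^{r+1}$ submanifolds of Euclidean spaces. Approximate a $C^1$ diffeomorphism between them by a polynomial map, in the $C^1$ norm. Then compose with the nearest point retraction onto the target, which is semialgebraic and $C^r$. If the approximation is good enough, we obtain a semialgebraic $C^r$ diffeomorphism. By Tarski's theorem there is one over $\Ralg$, hence over $R$, and Theorem~\ref{th-model} applies.

(ii) Sufficiency follows by the same transfer. For necessity, triangulate $K_G$ and $K_{G'}$ over $\Ralg$. By Theorem~\ref{th-model} the two polyhedra are definably homeomorphic over $R$. Shiota's Hauptvermutung \cite{Sh14} states that definably homeomorphic closed and bounded polyhedra are PL homeomorphic. Tarski's theorem brings the PL homeomorphism down to $\Ralg$, and so to $\R$.
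\end{proof}

\section{Removing hypotheses}\label{sect-general}

\noindent We first dispose of definable compactness, following the topological reduction of Conversano. Then we show that the remaining restrictions are necessary. We need the following known results.

\begin{fact}[\cite{Co14}]\label{th-conversano}
Let $G$ be a definably connected group, and let $N$ be its largest normal torsion-free definable subgroup. Then $G/N$ has a maximal definably compact subgroup $C$, which is definably connected. There is a torsion-free definable subgroup $H$ of $G/N$ such that $G/N=C\cdot H$ and $C\cap H$ is trivial.
\end{fact}

\begin{fact}[\cite{PeSta05}]\label{th-ps}
A non-trivial torsion-free definable group has a normal definable subgroup with torsion-free quotient of dimension one. A torsion-free definable group of dimension one is Abelian and definably homeomorphic to $R$.
\end{fact}

\begin{fact}\label{th-smoothing}
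A definably compact definable $C^r$ manifold is diffeomorphic to a submanifold of some $R^l$ \cite{BeOt01}. A continuous definable function on an open subset of $R^l$ can be approximated within any positive constant by a definable $C^r$ function \cite{Th13}.
\end{fact}

The next two lemmas are essentially due to Peterzil and Starchenko \cite{PeSta05}. We include proofs in order to have them for every $r$.

\begin{lemma}\label{th-section}
Let $q\colon P\to B$ be a surjective definable homomorphism with kernel $N$. Suppose that $N$ is diffeomorphic to some $R^m$, and that $B$ is diffeomorphic to a submanifold of some $R^l$. Then $q$ has a definable $C^r$ section.
\end{lemma}
\begin{proof}
A definable section is $C^r$ on an open set whose complement has smaller dimension, and finitely many translates of such a set cover $B$ \cite{Pi88}. So $B$ has a finite definable open cover with a $C^r$ section over each member. By induction it suffices, given sections $s_1$ and $s_2$ over $V_1$ and $V_2$, to find one over $V=V_1\cup V_2$. We may assume that neither of $V_1$, $V_2$ contains the other.

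Regard $V$ as a subset of $R^l$, and let $d_1$ and $d_2$ be the distances from $V\setminus V_2$ and $V\setminus V_1$ respectively. The function $d_1/(d_1+d_2)$ is continuous on an open neighbourhood of $V$. Approximate it within $1/4$ by a definable $C^r$ function. Then compose with a semialgebraic $C^r$ function which is $0$ below $1/3$ and $1$ above $2/3$. We get a $C^r$ function $\rho$ on $V$ which is $0$ near $V\setminus V_2$ and $1$ near $V\setminus V_1$.

Transport the scalar multiplication of $R^m$ to an operation $\star$ on $N$, with the identity as origin. Then $s_1\cdot\bigl(\rho\star(s_1^{-1}s_2)\bigr)$ is a section over $V_1\cap V_2$. It extends, by $s_1$ and $s_2$, to a $C^r$ section over $V$.
\end{proof}

\begin{lemma}\label{th-torsion-free}
A torsion-free definable group $H$ of dimension $m$ is diffeomorphic to $R^m$.
\end{lemma}
\begin{proof}
By Fact~\ref{th-ps}, Lemma~\ref{th-section} and induction, it is enough to treat $m=1$. Order $H$ by means of a definable homeomorphism $\phi\colon H\to R$. Non-trivial translations have no fixed points, so they are increasing, and $H$ is an ordered group. Choose $b>0$ in $H$ such that $\phi$ is a local diffeomorphism at every $x\ge b$. Put $\psi=\max(\phi-\phi(b),0)^{r+1}$. This function is $C^r$, non-decreasing and unbounded, and its derivative is non-zero for $x>b$. Then $x\mapsto\psi(2b+x)-\psi(2b-x)$ is a diffeomorphism $H\to R$.
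\end{proof}

\begin{theorem}\label{th-general}
Let $G$ be any definably connected group, and let $C$ be as in Fact~\ref{th-conversano}. Put $m=\dim G-\dim C$, and let $d$ be the dimension of the center of $C$. For every finite $r$, the group $G$ is definably $C^r$ diffeomorphic to each of
\[
C\times R^m,\qquad [C,C]\times\T^d\times R^m,\qquad K_C(R)\times R^m.
\]
\end{theorem}
\begin{proof}
The multiplication $C\times H\to G/N$ is a $C^r$ bijection. It has constant rank, as one sees by translating on the left by $C$ and on the right by $H$. By Sard's theorem it is a diffeomorphism. Let $\kappa\colon G\to G/N\to C$ be the resulting $C^r$ projection.

Let $C_1$ and $H_1$ be the preimages of $C$ and $H$ in $G$. Both $N$ and $H_1$ are torsion-free, so they are diffeomorphic to affine spaces by Lemma~\ref{th-torsion-free}. By Fact~\ref{th-smoothing} and Lemma~\ref{th-section}, the homomorphism $C_1\to C$ has a definable $C^r$ section $s$. The map
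\[
C\times H_1\to G,\qquad(c,x)\mapsto s(c)\,x
\]
has the $C^r$ inverse $g\mapsto(\kappa(g),s(\kappa(g))^{-1}g)$. Hence $G$ is diffeomorphic to $C\times R^m$. The other two descriptions follow from Theorems~\ref{th-split} and~\ref{th-model}.
\end{proof}

An arbitrary definable group is a finite disjoint union of translates of its identity component. So the theorem describes the manifold underlying every definable group.

\begin{example}\label{ex-smooth}
Theorem~\ref{th-abelian} fails for $r=\infty$. Work in the real field, where $\T$ and $\SO_2$ are both semialgebraic $C^\infty$ groups. A semialgebraic $C^\infty$ function on $\T$ lifts to a periodic function $f\colon\R\to\R$, which is analytic by \cite[Section~8.1]{BCR98}. On some interval, and therefore everywhere, it satisfies $P(t,f(t))=0$ for a non-zero polynomial $P$. By periodicity, $P(\,\cdot\,,f(t))$ vanishes identically for each $t$. So $f$ takes finitely many values, and is constant. Since $\SO_2$ carries non-constant semialgebraic $C^\infty$ functions, it is not semialgebraically $C^\infty$ diffeomorphic to $\T$.

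The same pair shows that one map $h$ cannot serve for all $k$. The elements $a$ such that $h(x+a)=h(x)+h(a)$ for all $x$ form a definable subgroup. If it contained all the torsion of $\SO_2$, it would be infinite, hence the whole group. Then $h$ would be a semialgebraic isomorphism $\SO_2\to\T$, and thus a $C^\infty$ diffeomorphism.
\end{example}

\begin{example}\label{ex-field}
In an arbitrary o-minimal structure, $G$ need not be definably homeomorphic to $[G,G]\times G/[G,G]$. We use a variant of the group in \cite[Example~4.8]{Ma11}. Let $\M$ consist of two copies of the real field, ordered one after the other with a point in between, and with no further structure. It is o-minimal. Every definable relation between tuples from the first copy and tuples from the second is a finite union of products. Hence a continuous definable map from a connected set over one copy to a set over the other is constant.

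Take $\SU_2$ over the first copy and $\SO_2$ over the second, and let
\[
G=(\SU_2\times\SO_2)/\{(1,1),(-1,-1)\}.
\]
This group is definably compact and definably connected. Its derived subgroup is $\SU_2$, and the quotient by it is $\SO_2/\{\pm1\}$. Consider any continuous definable map
\[
G\to\SU_2\times\SO_2/\{\pm1\}.
\]
Its first component is constant on the subgroup $\SO_2$, and its second component is constant on the subgroup $\SU_2$. These two subgroups of $G$ have two points in common, so the map is not injective.
\end{example}

\end{document}
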